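\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Claim}[2]{\par\medskip\noindent\emph{Claim (#1). #2}\par\smallskip\noindent\emph{Proof.} }
\newcommand{\EndClaim}[1]{\par\noindent\emph{End of Claim (#1).}\par\medskip}

\title{A short proof of the $\Oh(n^2\log n)$ bound for the\\
weighted stable set problem in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{claw-free} when it has no induced $K_{1,3}$. In three papers
that build on work of Faenza, Oriolo and Stauffer, Nobili and Sassano proved
that a maximum weight stable set of a claw-free graph on $n$ nodes can be found
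in $\Oh(n^2\log n)$ time. We give a short proof of this theorem whose only
external ingredient is an algorithm for weighted matching. We choose simplicial
cliques greedily from a list of $\Oh(n)$ candidates and delete all their edges.
Each remaining component meets at most two of the chosen cliques, and either has
stability number at most five or lies in a cyclic sequence of cliques with only
short-range edges. One dynamic program, together with a search for stable
triples, handles both kinds of component. One matching computation then combines
the solutions.

\smallskip\noindent
\textbf{Keywords:} claw-free graphs, simplicial cliques, stable set, matching
\end{abstract}

\section{Introduction}

Given a graph $G(V,E)$ and weights $w:V\to\mathbb{R}$, the \emph{Maximum Weight
Stable Set (MWSS) problem} is to find a heaviest set of nodes that spans no
edge. In line graphs it is the weighted matching problem. In claw-free graphs,
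polynomial algorithms go back to Sbihi \cite{Sbihi} for unit weights and to
Minty \cite{Minty} in general (see also \cite{NT,Schrijver}). Faenza, Oriolo and
Stauffer \cite{FOS} reached $\Oh(|V|(|E|+|V|\log|V|))$ time by cutting $G$ into
strips like those of Chudnovsky and Seymour \cite{CS05}, solving the strips, and
joining the solutions by a matching. Nobili and Sassano \cite{NS21} accelerated
this plan and obtained the following theorem, which we prove again here.

\begin{Theorem}\label{Main}
The MWSS problem in a claw-free graph $G(V,E)$ with arbitrary real weights can
be solved in $\Oh(|V|^2\log|V|)$ time.
\end{Theorem}

The only earlier proof we know is that of \cite{NS21}. It splits certain cliques
into spikes along their rigid edges and shows that the resulting strips are
net-free or have stability number at most three. For this it imports the
analysis of $5$-wheels in \cite{FOS} and results of Fouquet \cite{Fouquet} and
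of Lov\'asz and Plummer \cite{LP}. Each of the two kinds of strip is then solved
in a separate paper \cite{NS16,NS17}.

We keep the overall plan and make three changes, after which none of those
results has to be invoked. First, we delete \emph{all} edges of greedily chosen
cliques. Spikes and rigid edges disappear, and we never need to prove that a
graph is net-free. Second, we describe the long pieces only coarsely, as
\emph{rings}, and solve a ring directly by dynamic programming. Third, an
exchange argument reduces graphs of any bounded stability number to rings and
stable triples. A rough bound near a $5$-wheel is therefore enough, and such a
bound takes a page to prove.

Many ingredients are borrowed, although we prove them all. Wings, and the
argument about three wings at one node, are due to Minty \cite{Minty}. Their use
with nets follows \cite{NS16}. Cliques containing the triangle of a net were
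studied in \cite{LP,FOS}, and Theorem~\ref{Wheel} is a variant of the
confinement of $5$-wheels in \cite{FOS}. The candidate cliques, the lifting
nodes and the idea of testing cliques by counting neighbors come from
\cite{NS21}, and Lemma~\ref{Triples} comes from \cite{NS17}. Longest-path
recursions for this problem appear in \cite{PS}, and our way of speeding one up
is related to the treatment of squares in \cite{NS16}. Theorem~\ref{FindS} uses
the phase argument of Hopcroft and Karp \cite{HK}. The final reduction to
matching follows \cite{OPS,FOS}. Recently Yuan, Sheng and Xiao \cite{YSX} gave a
self-contained decomposition into cliques and strips, which they use in the
analysis of a kernel. It also starts from nets with long legs, and
Lemmas~\ref{BadNet}(ii) and~\ref{TwoEnds} are in the same spirit.

\section{Notation and Background}

Throughout, $G(V,E)$ is claw-free, $n=|V|$, and $G$ is stored as an adjacency
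matrix. Weights are added, subtracted and compared at unit cost. We delete the
nodes of negative weight, so that some optimal stable set is maximal. To forbid
a node, we give it weight zero and drop it from the answer.

We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods,
$\alpha(W)$ for the largest size of a stable subset of $W$, and $d(v,W)$ for
$|N(v)\cap W|$. Two disjoint sets are \emph{complete} to each other if all edges
between them are present, and \emph{anticomplete} if none is. The claw with
center $v$ and leaves $x,y,z$ is written $(v:x,y,z)$. Claw-freeness says that
\begin{equation}\label{CF}
N(v)\setminus N[x]\text{ is a clique whenever }vx\in E.
\end{equation}
In particular $\alpha(N[v])\le2$, and the symmetric difference of two stable
sets induces disjoint paths and cycles. Two applications of \eqref{CF} give:
\begin{equation}\label{Split}
\text{if }su,uu^*\in E\text{ and }Z\subseteq N(s)\setminus N[u^*],
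\text{ then }Z\cap N(u)\text{ and }Z\setminus N(u)\text{ are cliques.}
\end{equation}

\begin{Lemma}\label{Count}
Let $x,y$ be distinct non-adjacent nodes outside a clique $Z$. If they have a
common neighbor in $Z$, then $Z\subseteq N(x)\cup N(y)$. Hence they have a
common neighbor in $Z$ if and only if $d(x,Z)+d(y,Z)>|Z|$, and a common
non-neighbor in $Z$ if and only if $d(x,Z)+d(y,Z)<|Z|$.
\end{Lemma}

\begin{proof}
A common neighbor $z$ and a common non-neighbor $z'$ would give the claw
$(z:x,y,z')$.
\end{proof}

A clique $K$ is \emph{simplicial} \cite{CS07} if $N(v)\setminus K$ is a clique
for every $v\in K$. Adding a new node whose neighborhood is a simplicial clique
creates no claw.

Let $S$ be a stable set. The \emph{type} of a node $v$ is $S(v)=N[v]\cap S$. It
has at most two elements. A node outside $S$ is \emph{free} if its type has one
element and \emph{bound} if it has two. We let $F(s)$ be the set of free nodes
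of type $\{s\}$. By claw-freeness,
\begin{equation}\label{Bound}
\text{the type of a bound node meets the type of each of its neighbors.}
\end{equation}
We call $S$ \emph{$2$-maximal} if $\alpha(\{v:S(v)\subseteq U\})\le|U|$ for
every $U\subseteq S$ with $|U|\le2$. In that case $S$ is maximal and each $F(s)$
is a clique.

The one result we use without proof is the following.

\begin{Theorem}[Galil, Micali and Gabow \cite{GMG}]\label{Matching}
A maximum weight matching in a graph with $p$ nodes and $q$ edges can be found
in $\Oh(pq\log p)$ time.
\end{Theorem}

\section{Nets, Wheels and Simplicial Cliques}\label{Nets}

A \emph{net} $(a_1,a_2,a_3:b_1,b_2,b_3)$ is an induced subgraph on six nodes
whose edges are those of the \emph{triangle} $a_1a_2a_3$ and the three edges
$a_ib_i$. The nodes $b_i$ are its \emph{leaves}. Its \emph{net clique} is
$Q=N[a_1]\cap N[a_2]\cap N[a_3]$. The next two lemmas use this notation.

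\begin{Lemma}\label{Net}
\emph{(i)} Each node of $Q$ is adjacent to at most one leaf, and $Q$ is a
clique. Thus $Q$ is the only maximal clique containing the triangle.

\emph{(ii)} If $y\notin Q$ is adjacent to $a_i$, then $y\in N[b_i]$. If
$y\notin Q$ is adjacent to two nodes $a_i,a_j$, then it is adjacent to $b_i$ and
$b_j$, and each of its neighbors in $Q$ is adjacent to $b_i$ or $b_j$.
\end{Lemma}

\begin{proof}
(i) A node $q\in Q$ adjacent to $b_1$ and $b_2$, say, gives the claw
$(q:b_1,b_2,a_3)$. If $q,q'\in Q$ were non-adjacent, each of the three leaves
would be adjacent to one of them, to avoid $(a_i:q,q',b_i)$. This is impossible.

(ii) The node $y$ misses some $a_k$, so $y$ and $b_i$ both lie in the clique
$N(a_i)\setminus N[a_k]$. If $y$ is adjacent to $a_i$ and $a_j$, it is not a
leaf, so it is adjacent to $b_i$ and $b_j$. A neighbor $q\in Q$ missing both
gives $(y:q,b_i,b_j)$.
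\end{proof}

A \emph{$5$-wheel} consists of an induced $5$-cycle, the \emph{rim}, and a node
complete to it, the \emph{hub}.

\begin{Lemma}\label{BadNet}
Suppose that $Q$ is not simplicial, so that some $q\in Q$ has non-adjacent
neighbors $y,y'\notin Q$. Then, up to renumbering the net and exchanging $y$
with $y'$,
\[
y\text{ is adjacent to }a_1,a_2,b_1,b_2,\qquad
y'\text{ is adjacent to }a_3,b_1,b_3 .
\]
Moreover: \emph{(i)} $q$ is the hub of a $5$-wheel; \emph{(ii)} $N(b_1)$ is not
a clique, and no node outside the net has $b_1$ as its only neighbor in the net.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Count} each $a_i$ is adjacent to $y$ or $y'$. So we may assume
that $y$ is adjacent to $a_1$ and $a_2$. Then $ya_3\notin E$ and $y'a_3\in E$.
By Lemma~\ref{Net}, $y$ is adjacent to $b_1$ and $b_2$, and we may assume that
$q$ is adjacent to $b_1$ and to no other leaf. The same lemma now gives
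$y'a_2\notin E$ and $y'b_3\in E$ (note that $y'\ne b_3$, as $qy'\in E$). The
nodes $y'$ and $b_1$ are distinct, since only $b_1$ is adjacent to $y$. Both lie
in $N(q)\setminus N[a_2]$, so $y'b_1\in E$. Hence $(b_1,y,a_2,a_3,y')$ is the
rim of a $5$-wheel with hub $q$.

The set $N(b_1)$ contains $y$ and $y'$, so it is not a clique. Suppose that a
node $c$ outside the net has $b_1$ as its only neighbor in the net. Then
$cy\notin E$, to avoid $(y:c,a_1,b_2)$. Hence $cy'\in E$, to avoid
$(b_1:c,y,y')$. Now $(q:c,y,a_3)$ is a claw if $cq\in E$, and $(y':c,q,b_3)$ is
a claw otherwise.
\end{proof}

\begin{Theorem}\label{Wheel}
The hub $h$ of a $5$-wheel lies in a set $X$ with $\alpha(X)\le5$ such that
every edge leaving $X$ is contained in a simplicial net clique.
\end{Theorem}

\begin{proof}
Let $R=(v_1,\dots,v_5)$ be the rim, with indices modulo $5$. Partition $V$ into
\[
Z=V\setminus N[R],\qquad A=N(Z),\qquad M=N[R]\setminus A .
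\]
A node outside $R$ that is adjacent to $v_i$ is also adjacent to $v_{i-1}$ or
$v_{i+1}$. A stable subset of $N[R]$ has at most two nodes in $N[h]$. Each of
its other nodes has at least two neighbors on the rim, and no two of them share
one, because $N(v_i)\setminus N[h]$ is a clique. Hence $\alpha(N[R])\le4$.

Let $x\in A$ have the neighbor $z\in Z$. By \eqref{CF} the neighbors of $x$ on
the rim form a clique, so they are exactly $v_i,v_{i+1}$ for some $i$. Let $A_i$
be the set of nodes of $A$ with this rim neighborhood. It follows that
$R\cup\{h\}\subseteq M$. Also $xh\notin E$, to avoid $(h:x,v_{i+2},v_{i+4})$. We
record three facts.
\begin{itemize}
\item[(a)] $A_i\cup A_{i+1}$ is a clique, since it lies in
$N(v_{i+1})\setminus N[h]$.
\item[(b)] Adjacent nodes $x\in A_i$ and $x'\in A_j$ with $i\ne j$ have the same
neighbors in $Z$. Indeed, let $v$ be a rim node adjacent to $x$ and not to $x'$.
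A node $z\in Z$ adjacent to $x$ and not to $x'$ gives $(x:z,x',v)$.
\item[(c)] If $A_i\ne\emptyset$, one net clique $Q_i$ contains $A_i$ and all its
neighbors in $M$. Indeed, take $x\in A_i$, $z\in N(x)\cap Z$ and the net
$(x,v_i,v_{i+1}:z,v_{i-1},v_{i+2})$. Its net clique contains $A_i$ by (a), so it
does not depend on $x$ by Lemma~\ref{Net}(i). It also contains $N(x)\cap M$,
which lies in the clique $N(x)\setminus N[z]$.
\end{itemize}
Say that $A_i$ and $A_j$, $i\ne j$, are \emph{tied} if they are non-empty and
complete to each other.

\Claim{i}{If $A_i$ is non-empty and tied to no other set, then $Q_i$ is
simplicial.}
Let $i=1$, so that $A_2=A_5=\emptyset$ by (a). Suppose the claim fails, and take
$q,y,y'$ from Lemma~\ref{BadNet} for the net $(x,v_1,v_2:z,v_5,v_3)$. The node
$y$ is adjacent to two nodes of the triangle and to their leaves. If one of the
two were $x$, then $y$ would lie in $A_5\cup A_2$. So $y$ is adjacent to
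$v_5,v_1,v_2,v_3$. Every node of $A=A_1\cup A_3\cup A_4$ misses two non-adjacent
nodes among these four. Hence $N[y]\cap A=\emptyset$, and in particular
$q\in M$.

By Lemma~\ref{Count}, $y'x\in E$, and so $y'\in N[z]$ by Lemma~\ref{Net}(ii).
Being adjacent to $q\in M$, the node $y'$ is not in $Z$. Thus $y'\in A_j$ for
some $j$, and $j\ne1$ because $y'\notin Q_1$. By (c), $q\in Q_j$. Therefore
$A_1\cup A_j$ lies in the clique $N(q)\setminus N[y]$, and $A_1$ is tied to
$A_j$, a contradiction.
\EndClaim{i}

Let $A^*$ be the union of the sets that are tied to another one, and let
$A^\circ=A\setminus A^*$. If $A^*=\emptyset$, then $X=M$ works by (c) and
Claim~(i). So assume $A^*\ne\emptyset$. The ties connect all the tied sets: this
is clear if there are at most three, and follows from (a) otherwise. By (b), all
nodes of $A^*$ have the same neighbors in $Z$.

If $A^\circ\ne\emptyset$, rotate the indices so that
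$\emptyset\ne A_4\subseteq A^\circ$. Then (a) gives $A_3=A_5=\emptyset$, so
$A^\circ=A_4$ and $A^*=A_1\cup A_2$. If $A^\circ=\emptyset$, rotate so that
$A_1$ is tied to $A_2$ or $A_3$. In both cases $A^*$ contains adjacent nodes
$x\in A_1$ and $y\in A_2\cup A_3$, and $Z\cup A^\circ$ is anticomplete to
$\{v_1,v_3\}$. Any edge from $A^\circ$ to $M\cup A^\circ$ lies in the simplicial
net clique $Q_4$.

Put $C=N(A^*)\setminus M\subseteq Z\cup A^\circ$. We show that $C$ is complete
to $A^*$. This is known for $C\cap Z$, so let $c\in C\cap A^\circ$. If $c$ has a
neighbor $x'\in A_1$, it is complete to $A_2$, as $N(x')\setminus N[v_1]$ is a
clique. If it has a neighbor $y'\in A_2$, it is complete to $A_1$, as
$N(y')\setminus N[v_3]$ is a clique. So $c$ is complete to both. In particular
$C\subseteq N(x)\setminus N[v_1]$ is a clique.

Suppose first that no node of $C\cap Z$ has a neighbor outside $A^*\cup C$. Take
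$X=M\cup A^*\cup C$, so that $\alpha(X)\le\alpha(N[R])+1\le5$. By (b), the
neighbors of $C\cap A^\circ$ in $Z$ belong to $C$. Thus every edge leaving $X$
joins $M\cup A^\circ$ to $A^\circ$, and we are done.

Suppose now that $z\in C\cap Z$ has a neighbor $z'\notin A^*\cup C$. Then
$z'\in Z\cup A^\circ$, and $z'$ is anticomplete to $A^*$. Hence
$A^*\subseteq N(z)\setminus N[z']$ is a clique, and $(x,y,z:v_1,v_3,z')$ is a
net whose net clique contains $A^*\cup C$. If that net clique were not
simplicial, Lemma~\ref{BadNet} would give a node adjacent to $z$, to $z'$, and
to one of $v_1,v_3$. Such a node lies in $A^*$, which is impossible. So
$X=M\cup A^*$ works, since an edge leaving it joins $M$ to $A^\circ$ or $A^*$ to
$C$.
\end{proof}

\section{Junctions and Pieces}

Fix a $2$-maximal stable set $S$ of $G$. Section~\ref{Finding} shows how to find
one. Let $G_F$ be the graph on the free nodes whose edges are the edges of $G$
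between free nodes of different types.

\begin{Definition}[Candidate]
For each $s\in S$ such that $N[s]$ is a union of two cliques, fix maximal
cliques $C_s,\bar C_s$, possibly equal, that contain $s$ and have union $N[s]$.
The \emph{candidates} are these cliques and those components of $G_F$ that are
cliques of $G$.
\end{Definition}

\begin{Definition}[Junction, piece]
Starting from $G$, examine each candidate $K$ once, in any order. If $K$ is
simplicial in the current graph, call it a \emph{junction} and add a
\emph{lifting node} $z_K$ with neighborhood $K$. Let $G^+$ be the final graph.
Let $G^-$ be obtained from $G$ by deleting every edge contained in a junction.
The \emph{pieces} are the node sets of the components of $G^-$.
\end{Definition}

The graph $G^+$ is claw-free by construction, so Section~\ref{Nets} applies to
it. The set $S^+=S\cup\{z_K:K\cap S=\emptyset\}$ is stable in $G^+$. For a piece
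$P$, let $S_P$ consist of the nodes of $S^+$ that lie in $P$ or have a neighbor
there, and put $G_P=G^+[P\cup S_P]$. This graph is connected, has at most $3|P|$
nodes, and has $S_P$ as a maximal stable set.

\begin{Definition}[Ring]
A \emph{ring} is a claw-free graph given with a partition of its nodes into
cyclically ordered cliques and with a family of \emph{windows}. Each window is
the union of at most seven consecutive cliques and has stability number at most
two. Every node and every edge lies in a window.
\end{Definition}

\noindent
\textsl{\small In the line graph of a triangle-free graph of minimum degree at
least three, the junctions are the stars and each piece is a single node. The
square of a long cycle has no junction, and its only piece is a ring.}

\medskip
The purpose of this section is to prove the next theorem. Two lemmas precede its
proof.

\begin{Theorem}\label{Structure}
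Every piece $P$ meets at most two junctions. If $\alpha(P)>5$, then $G_P$ is a
ring.
\end{Theorem}

\begin{Lemma}\label{Closure}
Every simplicial net clique $Q$ of $G^+$ equals $K\cup\{z_K\}$ for some junction
$K$.
\end{Lemma}

\begin{proof}
If $Q$ contains a lifting node, this follows from the maximality of $Q$. So
suppose $Q\subseteq V$. We show that $Q$ is a candidate. It was then simplicial
when examined, and $z_Q$ contradicts its maximality.

Suppose $Q\cap S=\emptyset$. As $Q$ is simplicial, all its nodes are free. As it
is maximal, they do not all have the same type, so $G_F[Q]$ is connected. No
edge $uv$ of $G_F$ has $v\in Q$ and $u\notin Q$, for $u$ and the node of $S(v)$
would be non-adjacent members of $N(v)\setminus Q$. So $Q$ is a component of
$G_F$.

Now let $s\in Q\cap S$, and let $(a_1,a_2,a_3:b_1,b_2,b_3)$ be a net defining
$Q$. The cliques $C_s,\bar C_s$ exist because $Q$ is simplicial. We can choose
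the notation so that $a_2,a_3\in C_s$ and $s$ misses $b_2$ and $b_3$. If $s$ is
adjacent to no leaf, this is the pigeonhole principle. Otherwise let $b_1$ be
the only leaf adjacent to $s$. Then one of the two cliques, say $\bar C_s$,
contains $b_1$ or, if $b_1$ is a lifting node, is its neighborhood. Either way
it avoids $a_2$ and $a_3$, which therefore lie in $C_s$.

A node of $C_s\setminus Q$ would be adjacent to $a_2$, $a_3$ and $s$, contrary
to Lemma~\ref{Net}(ii). Hence $C_s\subseteq Q$, and $Q=C_s$ by the maximality of
$C_s$.
\end{proof}

\begin{Lemma}\label{TwoEnds}
No piece meets three junctions.
\end{Lemma}

\begin{proof}
Since $G^+$ is claw-free, no node lies in three junctions. For the same reason a
node in two junctions has all its $G$-neighbors in their union, so it is a piece
by itself. Suppose the lemma fails, and let $T$ be a smallest set that is
connected in $G^-$ and meets at least three junctions. Each node of $T$ lies in
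at most one junction.

Deleting a non-cut node of $G^-[T]$ leaves a set that meets at most two
junctions. So $T$ meets exactly three junctions $K_1,K_2,K_3$, and each non-cut
node is the only node of $T$ in one of them. There are at least two non-cut
nodes, so we may assume $|T\cap K_1|=|T\cap K_2|=1$. Let $u\in T\cap K_3$. Its
neighbors in $G^-[T]$ lie outside the simplicial clique $K_3$, so they are
pairwise adjacent in $G$. No junction contains two of them, so they are pairwise
adjacent in $G^-$. Thus $u$ is not a cut node, and $|T\cap K_3|=1$ as well.

Write $z_i=z_{K_i}$. In the connected graph $G^+[T\cup\{z_1,z_2,z_3\}]$ each
$z_i$ has degree one. In this graph take a shortest path $\Pi$ from $z_1$ to
$z_2$, and a shortest path from $z_3$ to a node $x\in N(\Pi)$. The neighbors of
$x$ on $\Pi$ are inner nodes of $\Pi$, so by claw-freeness there are at least
two. Hence $x\ne z_3$. The predecessor of $x$ has no neighbor on $\Pi$, so by
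\eqref{CF} the node $x$ has exactly two neighbors on $\Pi$, and they are
consecutive.

The two paths thus form an induced subgraph made of a triangle in $T$ and three
legs ending at $z_1,z_2,z_3$. In the net on this triangle, each leaf either is
some $z_i$, whose neighborhood is a clique, or is followed by another node on
its leg. By Lemma~\ref{BadNet}(ii) the net clique is simplicial in $G^+$. By
Lemma~\ref{Closure} a junction contains three nodes of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Structure}]
The first statement is Lemma~\ref{TwoEnds}. Let $\alpha(P)>5$. Suppose that $P$
meets a non-simplicial net clique $Q$ of $G^+$. By Lemma~\ref{BadNet}(i), $Q$
contains the hub $h$ of a $5$-wheel. Let $X\supseteq M$ be the set built for $h$
in the proof of Theorem~\ref{Wheel}. There $h$ has no neighbor in $A$ or in $Z$,
so $Q\subseteq N[h]\subseteq X$. By Lemma~\ref{Closure} no edge of $G^-$ leaves
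$X$. Hence $P\subseteq X$, contrary to $\alpha(P)>5$. Using Lemma~\ref{Closure}
again,
\begin{equation}\label{AllNets}
\text{every net clique of $G^+$ that meets $P$ has the form $K\cup\{z_K\}$.}
\end{equation}

From now on neighborhoods, types and the sets $F(s)$ refer to $G_P$ and $S_P$.
For distinct $s,t\in S_P$, let $W(s,t)\subseteq P$ consist of the nodes of type
$\{s,t\}$ and the end-nodes of the edges between $F(s)$ and $F(t)$. If it is
non-empty, we call it a \emph{wing} with \emph{ends} $s$ and $t$. A wing
contains a neighbor of each of its ends. Let $D(s)$ consist of $s$ and the nodes
of $F(s)$ that lie in no wing. By \eqref{Bound}, $N[D(s)]=N[s]$. The new type of
a node of $P$ contains its type with respect to $S$. So, by $2$-maximality, each
$F(s)$ is a clique and each wing has stability number at most two.

\Claim{i}{The wings are pairwise disjoint.}
Otherwise some $v\in F(s)$ has neighbors $u\in F(t)$ and $u'\in F(t')$ with
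$s,t,t'$ distinct. By \eqref{CF}, $u$ and $u'$ are adjacent, so
$(v,u,u':s,t,t')$ is a net. By \eqref{AllNets} its net clique contains a node of
$S^+$. That node belongs to the types of both $v$ and $u$, a contradiction.
\EndClaim{i}

Give each $u\in W(s,t)\cap N(s)$ an \emph{outer neighbor} $u^*\notin N[s]$,
namely $t$ if $u$ is bound and a neighbor of $u$ in $F(t)$ otherwise. By
\eqref{Bound} and the definition of wings, every neighbor of $u^*$ in $N[s]$
lies in $W(s,t)$. Outer neighbors that come from different wings $W(s,t)$ and
$W(s,t')$ are non-adjacent. Otherwise both would be free and would also lie in
$W(t,t')$, contrary to Claim~(i).

Let $H$ be the graph on $S_P$ in which $st$ is an edge when $W(s,t)$ is a wing.

\Claim{ii}{$H$ is a path or a cycle with at least three nodes.}
We have $|S_P|\ge\alpha(P)/2\ge3$. No node $s$ is isolated in $H$, for then
$D(s)$ would be a component of $G_P$.

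Suppose that $s$ is an end of at least three wings. Choose any
$u_1,u_2,u_3\in N(s)$ from three different wings, and put
$Y=\{u_1,u_2,u_3\}\cup D(s)$. The neighbors of $u_i$ in $Y$ miss $u_i^*$, so
they form a clique. Thus $u_1,u_2,u_3$ do not span exactly two edges, and by
claw-freeness they span at least one. If they span three, then
$(u_1,u_2,u_3:u_1^*,u_2^*,u_3^*)$ is a net. If they span only $u_iu_j$, and
$u_k$ is the third node, then $(u_i,u_j,s:u_i^*,u_j^*,u_k)$ is a net. In both
cases the net clique contains each $u_i$ of the triangle together with all its
neighbors in $Y$. By \eqref{AllNets}, at most one of $u_1,u_2,u_3$ has a
$G^-$-neighbor in $Y$.

Consider a path of $G^-$ that joins two different wings and has no inner node in
a wing. By \eqref{Bound} and Claim~(i), there is a common end $s$ of the two
wings such that the path has both end-nodes in $N(s)$ and all inner nodes in
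$D(s)$. By the previous paragraph, $s$ has degree exactly two in $H$. Since $P$
is connected in $G^-$, the $m$ edges of $H$ are all connected to one another
through nodes of degree two. This takes at least $m-1$ such nodes, which account
for $2m-2$ of the degree sum $2m$. So $H$ is connected and has maximum degree at
most two.
\EndClaim{ii}

List $S_P$ as $s_1,\dots,s_k$ along $H$, with indices modulo $k$. Let
$W_i=W(s_i,s_{i+1})$, and let $B_i$ be the set of its bound nodes. If
$W_i\ne\emptyset$, one of its ends $s$ is an end of a second wing. Apply
\eqref{Split} to a neighbor $u$ of $s$ in that wing and its outer neighbor. This
partitions $B_i$ into two cliques $B_i',B_i''$. Now arrange the cliques
\[
D(s_i),\quad W_i\cap F(s_i),\quad B_i',\quad B_i'',\quad W_i\cap F(s_{i+1})
\qquad(i=1,\dots,k)
\]
cyclically. They partition the nodes of $G_P$. Each $N[s_i]$ is the union of
seven consecutive ones and each $W_i$ of four. These sets have stability number
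at most two, and by \eqref{Bound} every edge lies in one of them. With them as
windows, $G_P$ is a ring.
\end{proof}

\section{Finding a $2$-maximal stable set and the junctions in $\Oh(|V|^2)$}
\label{Finding}

We use repeatedly that $\sum_{s\in S}|N(s)|\le2n$ for every stable set $S$.

\begin{Theorem}\label{FindS}
A $2$-maximal stable set can be found in $\Oh(n^2)$ time.
\end{Theorem}

\begin{proof}
An \emph{augmenting path} for a stable set $S$ is an induced path $A$, possibly
a single node, such that $S\sd A$ is stable and the nodes of $A$ lie alternately
outside and inside $S$, with both ends outside. If $T$ is stable and
$|T|=|S|+k$, then at least $k$ components of $G[S\sd T]$ are augmenting paths
for $S$. So $S$ is $2$-maximal if it has no augmenting path with at most five
nodes.

Start with $S=\emptyset$ and run phases $\ell=1,3,5$. In phase $\ell$, scan each
node $v$ once. If $v$ is the middle node of an augmenting path $A$ with $\ell$
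nodes, replace $S$ by $S\sd A$.

\Claim{i}{Suppose that $S_0$ has no augmenting path with fewer than $\ell$
nodes, and that $S_k$ arises from it by successive augmentations along paths
$A_1,\dots,A_k$ with at most $\ell$ nodes each. Then these paths are disjoint,
have exactly $\ell$ nodes, and are all augmenting for $S_0$.}
The set $S_0\sd S_k$ lies in $A_1\cup\dots\cup A_k$, and has $k$ components that
are augmenting for $S_0$. These have at least $k\ell$ nodes in all. So the $A_i$
are disjoint, have $\ell$ nodes each, and have the same union as these $k$
components. Being connected, they are the components.
\EndClaim{i}

Assume that phase $\ell$ starts with no shorter augmenting path. By the claim
none appears during the phase, so any intermediate set may serve as $S_0$. A
path with $\ell$ nodes that is augmenting at the end was thus augmenting when
its middle node was scanned. It meets the path used at that moment, contrary to
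the claim. This proves correctness.

We maintain the types, the sets $F(s)$ and the counters $d(v,F(s))$. A node
enters or leaves $S$ at most once per phase, so each type changes at most four
times per phase. Each of these events costs $\Oh(n)$. In phase~$1$ we test
whether $S(v)=\emptyset$. In phase~$3$ we look for a non-adjacent pair in
$F(v)$. By the claim, this is needed only for the nodes $v$ in $S$ at the start
of the phase, so the total cost is $\Oh(n^2)$. In phase~$5$ all sets $F(t)$ are
cliques. For $v$ of type $\{s,t\}$ we need a node $a\in F(s)\setminus N(v)$ such
that $a$ and $v$ have a common non-neighbor in $F(t)$. By Lemma~\ref{Count} this
search costs $\Oh(n)$ for each $v$.
\end{proof}

\begin{Theorem}\label{FindJ}
In $\Oh(n^2)$ time we can find the junctions and the pieces and, for each piece
$P$, either present $G_P$ as a ring or conclude that $\alpha(P)\le5$.
\end{Theorem}

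\begin{proof}
To get $C_s$ and $\bar C_s$, two-color the complement of $G[N(s)]$ and extend
both classes greedily to maximal cliques within $N[s]$. This takes
$\Oh(|N[s]|^2)$ time, so all candidates are found in $\Oh(n^2)$ time. A node
lies in at most four candidates. Hence there are $\Oh(n)$ candidates $K$, and
all numbers $d(v,K)$ are computed in $\Oh(n^2)$ time.

Call $(x,y,K)$ a \emph{witness} if $x,y\notin K$ are distinct and non-adjacent
and have a common neighbor in $K$. A candidate is simplicial in $G$ exactly when
it has no witness. By Lemma~\ref{Count} a triple is tested in constant time. For
each $s\in S$ and $x\in N(s)$, choose if possible a node
$f\in N(s)\setminus N[x]$ with $F(s)\subseteq N[f]$, and test
\begin{itemize}
\item the triples $(x,y,K)$ with $y\in V$ and $K$ a candidate containing $s$ or
$f$;
\item the triples $(x,f,K)$ with $K$ any candidate.
\end{itemize}
With the counters $d(v,F(s))$, this costs $\Oh(n)$ for each of the at most $2n$
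pairs $(s,x)$.

Suppose that $K$ has a witness $(x,y,K)$, with common neighbor $v\in K$. We show
that some witness for $K$ is tested. If $K$ contains a node $s\in S$, then $x$
or $y$ is adjacent to $s$ by Lemma~\ref{Count}, and we are done. Otherwise $K$
is a component of $G_F$ and $v\in F(s)$ for some $s$. Then
$N(v)\setminus K\subseteq N[s]$, so $x,y\in N(s)$. If $F(s)\subseteq N[y]$, then
$y$ is a possible choice of $f$ for $x$. If not, any node of
$F(s)\setminus N[y]$ is a possible choice for $y$. So we may assume that $f$ was
chosen for $(s,x)$. If $f\in K$, then $(x,y,K)$ is tested. If $f\notin K$, then
$f$ is adjacent to $v$, and $(x,f,K)$ is a tested witness.

A candidate $K$ that is simplicial in $G$ is simplicial in the current graph
exactly when $N(v)\setminus K\subseteq N[z]$ holds there for each $v\in K$ and
each of the at most two lifting nodes $z$ adjacent to $v$. This check costs
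$\Oh(n|K|)$. Thus $G^+$, the pieces and the graphs $G_P$ are built in $\Oh(n^2)$
time.

Finally, for each piece $P$ we compute the wings and check the statements of
Claims (i) and~(ii) in the proof of Theorem~\ref{Structure}, in $\Oh(|P|^2)$
time. If one fails, then $\alpha(P)\le5$. If both hold, the last paragraph of
that proof builds the ring in $\Oh(|P|^2)$ time.
\end{proof}

\section{Solving the pieces in $\Oh(|V|^2\log|V|)$}

In this section $n$ is the number of nodes of the claw-free graph at hand, and
weights are non-negative.

\begin{Lemma}\label{Triples}
Given a clique $Z$, a heaviest stable triple meeting $Z$, if there is one, can
be found in $\Oh(n^2\log n)$ time.
\end{Lemma}

\begin{proof}
Sort $Z$ by non-increasing weight, and count the neighbors of every node in
every prefix of $Z$. For non-adjacent $x,y\notin Z$, Lemma~\ref{Count} tells in
constant time whether a given prefix contains a common non-neighbor. Binary
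search finds the heaviest one.
\end{proof}

\begin{Theorem}\label{SolveRing}
The MWSS problem in a ring can be solved in $\Oh(n^2\log n)$ time.
\end{Theorem}

\begin{proof}
Let $Z_1,\dots,Z_r$ be the non-empty cliques in cyclic order, and put
$Z_{i+r}=Z_i$. Call two of them \emph{far} if no window contains both. Far
cliques are distinct and anticomplete. A \emph{tour} is a sequence
$v_0,v_1,\dots,v_t=v_0$ with $v_h\in Z_{i_h}$ and $i_t=i_0+r$ such that, with
$i_{-1}=i_{t-1}-r$,
\[
0<i_{h+1}-i_h\le13,\qquad v_{h+1}\notin N[v_h],\qquad
Z_{i_{h-1}}\text{ is far from }Z_{i_{h+1}}\qquad(0\le h<t).
\]
The nodes of a tour form a stable set. Indeed, those in one window are
consecutive on the tour, so there are at most two of them and they are
non-adjacent.

Conversely, list a maximal stable set $T$ in cyclic order. By maximality every
clique is within six positions of a clique meeting $T$, so consecutive indices
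differ by at most $13$. If $|T|\ge4$, a window containing two nodes that are two
apart in the list would contain three nodes of $T$. Hence $T$ is a tour. If
$|T|\le3$, then $r\le39$. So when $r\le39$ we also try all single nodes and
pairs, and apply Lemma~\ref{Triples} to each clique. It remains to find a
heaviest tour.

Fix $v_0$, its index $i_0$, and $i_{-1}$. There are $\Oh(n)$ choices, and we
treat each in $\Oh(n)$ time. For $i_0\le l\le i_0+r$, $0<l-j\le13$ and
$y\in Z_l$, let $\varphi(j,l,y)$ be the largest value of $w(v_1)+\dots+w(v_h)$
over the initial segments that obey the three conditions and have $i_{h-1}=j$,
$i_h=l$ and $v_h=y$. The value is $-\infty$ if there is no such segment. Then
$\varphi(i_{-1},i_0,v_0)=0$ and, for $l>i_0$,
\begin{equation}\label{Rec}
\varphi(j,l,y)=w(y)+\max\{\varphi(i,j,z):\ Z_i\text{ is far from }Z_l,\
z\in Z_j\setminus N[y]\}.
\end{equation}
We want $\varphi(i_{-1}+r,i_0+r,v_0)$. There are $\Oh(n)$ values to compute. For
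$j\le i_0$, only the term $\varphi(i_{-1},i_0,v_0)$ can be finite. For $j>i_0$,
equation \eqref{Rec} shows that $\varphi(i,j,z)-w(z)$ depends on $z$ only
through $N[z]\cap Z_i$.

For each pair $(j,l)$, order $Z_j$ by non-decreasing $d(\cdot,Z_l)$. For
$y\in Z_l$, the set $Z_j\setminus N[y]$ consists of the prefix that precedes the
first neighbor $z_0$ of $y$, and of some \emph{late} nodes that follow $z_0$. If
$y$ has no neighbor in $Z_j$, the prefix is all of $Z_j$.

\Claim{i}{If $Z_i$ is far from $Z_l$, then every late node $z$ has the same
neighbors in $Z_i$ as $z_0$.}
We have $d(z,Z_l)\ge d(z_0,Z_l)$, and $y$ is adjacent to $z_0$ but not to $z$.
So some $y'\in Z_l$ is adjacent to $z$ but not to $z_0$. A node $x\in Z_i$
adjacent to exactly one of $z_0,z$ gives the claw $(z_0:x,y,z)$ or the claw
$(z:x,y',z_0)$.
\EndClaim{i}

Hence only a heaviest late node is needed in \eqref{Rec}. The orders, the
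prefixes and the heaviest late nodes do not depend on $v_0$ or $i_{-1}$, and we
compute them once, in $\Oh(n^2)$ time. For each triple $(i,j,l)$, the prefix
maxima of $\varphi(i,j,\cdot)$ take $\Oh(|Z_j|)$ time, after which each
$y\in Z_l$ takes constant time. The total is $\Oh(n)$, as required. The tour is
recovered by backtracking.
\end{proof}

\begin{Theorem}\label{SolveSmall}
For every fixed $c$, the MWSS problem in claw-free graphs $G$ with
$\alpha(G)\le c$ can be solved in $\Oh(n^2\log n)$ time.
\end{Theorem}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Pick a node $s$ and solve
the problem in $G-N[s]$, whose stability number is at most $c-1$. Adding $s$
gives a stable set $S$ that is heaviest among those containing $s$. Let $T$ be
an optimal stable set with $|S\sd T|$ minimum. If a component $D$ of $G[S\sd T]$
avoided $s$, then $w(S\sd D)\le w(S)$, and $T\sd D$ would be optimal and closer
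to $S$. So either $S$ is optimal, or $S\sd T$ induces a single path or cycle
that contains $r\ge1$ nodes $t_1,\dots,t_r$ of $T$, in this order.

Since $|S|\le c$ and $r\le c$, we can try every possibility for the sequence of
types $S(t_1),\dots,S(t_r)$, and keep the best of $S$ and the sets obtained. Let
$U$ be the union of these types, and let $Z_i$ be the set of nodes outside $S$
of type $S(t_i)$. For every stable set $T'\subseteq Z_1\cup\dots\cup Z_r$, the
set $(S\setminus U)\cup T'$ is stable. For the right sequence, it is optimal as
soon as $w(T')\ge w(t_1)+\dots+w(t_r)$. If $r\le2$, we find such a $T'$ by
enumeration.

Let $r\ge3$. The types are then distinct, consecutive types share one node, and
$t_2,\dots,t_{r-1}$ are bound. Suppose that $|i-j|=1$ and $t_j$ is bound, and
write $S(t_j)=\{s',s''\}$ with $s'\in S(t_i)$. Then
$Z_i\subseteq N(s')\setminus N[s'']$. By \eqref{Split}, any node of $Z_j$ splits
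$Z_i$ into two cliques.

If $r=3$, we split $Z_1$ in this way and apply Lemma~\ref{Triples} to both of
its cliques in $G[Z_1\cup Z_2\cup Z_3]$. If $r\ge4$, every $Z_i$ can be split,
and we try all $2^r$ ways of keeping one clique from each. By \eqref{Bound},
edges between different sets $Z_i$ join only cyclically consecutive ones. So the
kept cliques form a ring whose windows are the unions of two consecutive
cliques, and Theorem~\ref{SolveRing} applies.
\end{proof}

\section{Conclusion}

It remains to combine the pieces.

\begin{proof}[Proof of Theorem~\ref{Main}]
Compute the junctions and the pieces by Theorems~\ref{FindS} and~\ref{FindJ}.
For a piece $P$ and a set $I$ of junctions meeting $P$, let $f_P(I)$ be the
largest weight of a stable set of $G[P]$ that meets no junction outside $I$. By
Theorem~\ref{Structure} there are at most four such sets $I$. We compute each
value, and a set attaining it, by Theorem~\ref{SolveRing} in $G_P$ or by
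Theorem~\ref{SolveSmall} in $G[P]$ with $c=5$. Forbidden nodes and nodes outside
$P$ get weight zero. The pieces partition $V$, so the total time is
$\Oh(n^2\log n)$.

Every edge between different pieces lies in a junction. Hence a union of stable
sets, one from each piece, is stable if and only if no junction meets two of
them. The optimum is therefore the maximum of $\sum_P f_P(I_P)$ over all choices
of pairwise disjoint sets $I_P$.

Build a multigraph whose nodes are the pieces and the junctions. When $P$ meets
$K$, add an edge $PK$ of weight $f_P(\{K\})-f_P(\emptyset)$. When $P$ meets two
junctions $K$ and $K'$, also add an edge $KK'$ of weight
$f_P(\{K,K'\})-f_P(\emptyset)$. The edges added for one piece pairwise
intersect. So matchings correspond exactly to choices of pairwise disjoint sets
$I_P$, and the weight of a matching is $\sum_P(f_P(I_P)-f_P(\emptyset))$. The
multigraph has $\Oh(n)$ nodes and $\Oh(n)$ edges. Keep a heaviest edge from each
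parallel class. Theorem~\ref{Matching} gives an optimal matching in
$\Oh(n^2\log n)$ time, and the union of the corresponding stored sets is a
maximum weight stable set of $G$.
\end{proof}

The algorithm is deterministic, and the proof makes no assumption on the
connectivity or the stability number of $G$. Our description of the pieces is
coarser than the description of the strips in \cite{FOS,NS21}, and we do not
recover the bounds in terms of $|E|$ that \cite{NS16,NS17} give for their
special classes. Theorem~\ref{Main} needs neither refinement.

\end{document}
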